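\documentclass[floatfix,twocolumn,pra]{revtex4-1}
\usepackage{amsmath,amssymb,braket,bm}

\begin{document}

\title{Shuttling-based single qubit gates with error guarantees for arbitrary valley landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An electron spin in Si/SiGe can be rotated by shuttling it back and forth under a micro-magnet, but valley excitations limit the fidelity. So far, errors below $10^{-3}$ across an ensemble of devices have been obtained by optimizing a separate trajectory for each valley landscape. We give one closed-form trajectory whose error is provably bounded for every landscape, every initial valley state and every valley lifetime. At the expected spin-valley coupling of 1~neV and an already demonstrated speed, the valley error of its $\pi$ rotation is at most $2.6\times10^{-4}$. In the limit of weak coupling and fast ramps, no landscape-independent trajectory is better by more than a factor $\pi^2/8$. We then pass this limit by calibrating five waiting times. For every landscape with a splitting of at least 20~$\mu$eV at the two turning points, and a millisecond valley lifetime, the valley error falls to $3.2\times10^{-6}$, and it stays below $10^{-4}$ at five times the coupling.
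\end{abstract}

\maketitle

\section{Introduction}

Conveyor-mode shuttling gives semiconductor spin qubits \cite{burkard} the long-range connectivity that sparse architectures need \cite{langrock,kunne}. The same motion can drive the qubit: an electron that oscillates in a transverse field gradient undergoes electric-dipole spin resonance (EDSR). This has now been realized with a Clifford fidelity of 99.84\%, in a conveyor reaching speeds of 64~m/s \cite{desmet}.

The main theoretical obstacle is the valley degree of freedom of silicon. Disorder makes the intervalley coupling a random function of position, called the valley landscape. A moving electron is excited where the valley splitting is small. Since the two valley states have different $g$-factors \cite{ruskov,woods}, the spin then becomes entangled with the valley.

Pazhedath \emph{et al.} \cite{pazhedath} studied this problem numerically on 1000 devices for each of two disorder models. At the expected spin-valley coupling, $\kappa=1$~neV, their analytical pulse never reached an infidelity of $10^{-3}$. After calibration of its frequency and duration, 779 and 899 devices did. All devices passed, for couplings up to 5~neV, when the whole trajectory was optimized for the known landscape with ten controls per nanosecond. Trajectories robust to the landscape were suggested there but not constructed.

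Later remedies for long-distance transport optimize the velocity for each device \cite{david,oda}. In particular, Oda \emph{et al.} \cite{oda} use a tuned passage to return the valley to its ground state. For flopping-mode gates, where valley leakage itself is counted as an error, Losert \emph{et al.} \cite{losert} also found that each device needs its own pulse. We know of no error guarantee for shuttling-based EDSR that holds uniformly over landscapes.

In this work we provide such guarantees, for the Hamiltonian and cost function of Ref.~\cite{pazhedath}. First, at the expected coupling a single trajectory exceeds 99.9\% fidelity on all landscapes, with no landscape-dependent parameter. Second, we determine the best worst-case error of such trajectories to within 24\% at leading order. Third, we construct a calibrated gate whose leading error is set by the duration of one round trip rather than by the gate time.

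Several of our tools are established. They are bang-bang driving \cite{boscain}, which has been applied to moving spins \cite{teske,unseld,desmet}, ramps of constant adiabaticity \cite{faquad}, filter functions \cite{green,kabytayev}, St\"uckelberg interference \cite{shevchenko} and concatenation of sequences \cite{khodjasteh}. General fidelity bounds for norm-bounded environments are given in Ref.~\cite{kosut}. Our contribution is the three results above.

The rest of the paper is arranged in four sections. Section~\ref{sec:model} defines the model and solves the elementary trajectory. Section~\ref{sec:results} states and proves the results. Section~\ref{sec:discussion} describes their limits, and Sec.~\ref{sec:conclusion} concludes. All of our numbers are evaluations of the formulas given here; we ran no simulations.

\section{Conveyor-mode rotations in an arbitrary landscape}\label{sec:model}

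\subsection{Model Hamiltonian}

With $\hbar=1$ and the dot at position $x(t)$, the Hamiltonian is
\begin{equation}\label{eq:H}
H=\tfrac12\left[\omega\sigma_z+u(t)\sigma_x\right]+H_v(x)-\kappa\,G(x)\,\sigma_z .
\end{equation}
Here $\omega=g\mu_BB_z$ and $u=g\mu_B\,\partial b_\perp x$. The valley term $H_v=\Delta_r\tau_x+\Delta_i\tau_y$ has splitting $E_V(x)$ and eigenstates $\ket{g(x)}$, $\ket{e(x)}$.

Reference~\cite{pazhedath} takes $G=2H_v/E_V$, which we call the \emph{aligned model}. Microscopically, the $g$-factor operator need not follow the valley axis \cite{woods}. We therefore also consider the \emph{general model}, in which $G(x)$ is any Hermitian valley operator with $\|G\|\le1$. Landscapes may be arbitrarily rough, and $E_V$ may vanish.

Unless stated otherwise, we use the parameters of Ref.~\cite{pazhedath}: $B_z=20$~mT, $\partial b_\perp=0.1$~mT/nm and $|x|\le20$~nm. Then $\omega=3.5177$~ns$^{-1}$ and $u/\omega=x/(200~\text{nm})$. A coupling of 1~neV equals $1.519\times10^{-3}$~ns$^{-1}$.

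\subsection{Dynamics and cost function}

The state obeys
\begin{equation}\label{eq:master}
\dot\rho=-i[H,\rho]+\gamma\,\mathcal D[L]\rho+\Gamma\,\mathcal D[\sigma_z]\rho ,
\end{equation}
where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, $L=\ket{g(x)}\!\bra{e(x)}$, $\gamma=1/T_{1,v}$ and $\Gamma=1/T_{2,s}$. After the gate time $T$, the valley is traced out and the spin channel is compared with a target $U_*$.

Let $\ket\Phi$ be a maximally entangled state of the spin and a reference qubit, and let $Q=1-\ket\Phi\!\bra\Phi$. Starting the spin in $\ket\Phi$, the entanglement infidelity is $1-F_{\rm ent}=\mathrm{tr}[QU_*^\dagger\rho(T)U_*]$. The average gate infidelity is $1-\bar F=\frac23(1-F_{\rm ent})$ \cite{nielsen}.

We write $\eta^2$ for the value of $1-F_{\rm ent}$ at $\Gamma=0$, and call $\frac23\eta^2$ the \emph{valley error}. The last term of Eq.~\eqref{eq:master} applies $\sigma_z$ at Poisson times of rate $\Gamma$, and no such event occurs with probability $e^{-\Gamma T}$. Hence
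\begin{equation}\label{eq:total}
1-\bar F\le\tfrac23\left(\eta^2+\Gamma T\right),
\end{equation}
and it remains to bound $\eta$.

\subsection{Trajectory elements}

We first solve the spin dynamics at $\kappa=0$, without the rotating-wave approximation. Let $R_a(\chi)=e^{-i\chi\sigma_a/2}$. The local field is tilted by $\alpha=\arctan(u/\omega)$ and has magnitude $\omega_\alpha=\omega/\cos\alpha$. In the frame rotated by $R_y(\alpha)$, the spin Hamiltonian is $\frac12(\omega_\alpha\sigma_z-\dot\alpha\sigma_y)$.

A \emph{ramp} is a motion in which $\sin\alpha$ changes at the constant rate $\pm k\omega$. Its speed, $k\omega^2/(g\mu_B\partial b_\perp\cos^3\alpha)$, is nearly constant. Because $\dot\alpha=\pm k\omega_\alpha$, the Hamiltonian in the rotated frame has a fixed direction. A ramp that raises the tilt by $a$ therefore has the propagator
\begin{equation}
e^{-i(a/2k)(\sigma_z-k\sigma_y)}=R_z(\zeta)R_y(-\mu)R_z(\zeta).
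\end{equation}
With $q=\sqrt{1+k^2}$ and $\Lambda=aq/2k<\pi/2$, the angles are
\begin{equation}\label{eq:ramp}
\sin\frac\mu2=\frac kq\sin\Lambda,\qquad \tan\zeta=\frac{\tan\Lambda}{q}.
\end{equation}
The reverse ramp has $\mu\to-\mu$.

A \emph{round trip} consists of a ramp, a dwell of duration $t_d$ at the far point, and the reverse ramp. Put $\psi=2\zeta+\omega_\alpha t_d$, with $\omega_\alpha$ taken at the far point. The propagator is
\begin{align}
S&=R_z(\zeta)R_y(\mu)R_z(\psi)R_y(-\mu)R_z(\zeta)\nonumber\\
&=e^{-i\zeta\sigma_z}\Big[\cos\tfrac\psi2-i\cos\mu\sin\tfrac\psi2\,\sigma_z\Big]-i\sin\mu\sin\tfrac\psi2\,\sigma_x .\label{eq:S}
\end{align}

\section{Results}\label{sec:results}

We proceed in three steps. We construct a fixed trajectory and bound its error on all landscapes. We then show how little any other fixed trajectory can gain. Finally, we go beyond that limit with a few calibrated waiting times. Table~\ref{tab} collects the resulting bounds.

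\begin{table*}
\caption{\textbf{Guaranteed valley error of a $\pi$ rotation.} The fixed gates move at less than 64~m/s, and their bounds hold for all landscapes and initial valley states. The echo gates move at less than 100~m/s, start in the valley ground state, and need $E_V\ge20~\mu$eV at the two turning points. Spin dephasing adds at most $2T/3T_{2,s}$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Trajectory & $B_z$ (mT) & $\kappa$ (neV) & $T_{1,v}$ & $x_0$ (nm) & $T$ (ns) & Bound on $\frac23\eta^2$\\ \hline
Fixed, $N=10$, $k=0.089$ & 20 & 1 & any & 19.3 & 17.8 & $2.6\times10^{-4}$\\
Fixed, $N=17$, $k=0.089$ & 20 & 1 & any & 9.7 & 30.3 & $7.6\times10^{-4}$\\
Fixed, $N=3$, $k=0.66$ & 7 & 1.75 & any & 19.3 & 14.9 & $5.9\times10^{-4}$\\
Echo, $p=2$, $k=0.14$ & 20 & 1 & $\ge1$~ms & 20 & $<24$ & $3.2\times10^{-6}$\\
Echo, $p=2$, $k=0.14$ & 20 & 5 & $\ge1$~ms & 20 & $<24$ & $9.5\times10^{-5}$\\
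Echo, $p=2$, $k=0.14$ & 20 & 5 & $\ge2~\mu$s & 20 & $<24$ & $6.2\times10^{-4}$
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{One trajectory for all landscapes}

The \emph{fixed gate} starts at $x=0$. It makes a round trip to $-x_0$, then one to $+x_0$, and repeats this period $N\ge2$ times. Let $\alpha$ be the tilt at $x_0$, let $u_0=\omega\tan\alpha$, and take $\mu,\zeta$ from Eq.~\eqref{eq:ramp} with $a=\alpha$. For a target angle $0<\theta\le\pi$, choose $x_0$ and $t_d$ such that
\begin{equation}\label{eq:design}
\tan\mu\cos\zeta=\tan\frac{\theta}{4N},\qquad \tan\frac\psi2=\frac{\cot\zeta}{\cos\mu},
\end{equation}
with $0<\psi<\pi$. The left side of the first equation is continuous in $\alpha$ and rises from zero, so a solution exists for all large $N$. The dwell is nonnegative if $\zeta\le\pi/4$. The gate time is $T=2N(t_d+2\sin\alpha/k\omega)$. None of these quantities involves the valley.

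\medskip\noindent\textbf{Result 1.} \emph{In the general model, for every landscape, every initial valley state and every dissipator acting on the valley alone, the fixed gate implements $R_y(\theta)$ with}
\begin{equation}\label{eq:R1}
\eta\le\kappa T\sqrt{\frac{1+c_1+c_2}{2}}+\frac{(\kappa T)^2}{2},
\end{equation}
\emph{where $c_1=\sin\theta/[N\sin(\theta/N)]$ and $c_2=\frac13(u_0T/4N)^2$.}

\medskip\noindent\emph{Proof.} (i) \emph{The gate is exact at $\kappa=0$.} By the second condition in Eq.~\eqref{eq:design}, the bracket in Eq.~\eqref{eq:S} equals
\[
\frac{\cos\mu\,\sin(\psi/2)}{\cos\zeta}\;e^{-i(\pi/2-\zeta)\sigma_z}.
\]
The round trip to $+x_0$ is thus $S=-i(\cos\vartheta\,\sigma_z+\sin\vartheta\,\sigma_x)$ with $\tan\vartheta=\tan\mu\cos\zeta$, so $\vartheta=\theta/4N$. The round trip to $-x_0$ is $\sigma_zS\sigma_z$. One period gives $S\sigma_zS\sigma_z=-R_y(\theta/N)$, and $N$ periods give $\pm R_y(\theta)$.

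(ii) \emph{Interaction picture.} The dissipative evolution is a limit of Trotter products in which each dissipative step is a unitary on the valley and a fresh ancilla. It therefore suffices to treat a valley and environment that start in a pure state $\xi$ and, at $\kappa=0$, evolve under a spin-independent unitary $W(t)$.

Let $V(t)$ be the spin propagator at $\kappa=0$. Define the unit vector $\bm m(t)$ by $V^\dagger\sigma_zV=\bm m\cdot\bm\sigma$, and put $\hat G=W^\dagger GW$. Then
\[
\dot\Psi=i\kappa\,\hat G\,(\bm m\cdot\bm\sigma)\Psi,\qquad \Psi(0)=\Phi\otimes\xi,
\]
and $\eta=\|Q\Psi(T)\|$. Write $\Psi=\Phi\otimes f+Q\Psi$. We have $\|f\|\le1$ and $\|Q\Psi(t)\|\le\|\Psi(t)-\Psi(0)\|\le\kappa t$. The three vectors $\sigma_a\Phi$ are orthonormal and orthogonal to $\Phi$, so integration gives
\begin{equation}\label{eq:duhamel}
\eta\le\kappa\Big(\sum_a\Big\|\int_0^T m_a\,\hat Gf\,dt\Big\|^2\Big)^{1/2}+\frac{(\kappa T)^2}{2}.
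\end{equation}

(iii) \emph{Geometry of $\bm m$.} Let $z=m_z+im_x$. The Gram matrix of $m_x,m_z$ in $L^2[0,T]$ has largest eigenvalue $\frac12(\int|z|^2+|\int z^2|)$. By (i), each period rotates $\bm m$ about $y$ by $\theta/N$. Summing the geometric series gives $|\int z^2|\le c_1\int|z|^2$.

We apply Bessel's inequality to the $x$ and $z$ terms of Eq.~\eqref{eq:duhamel}, and the Cauchy-Schwarz inequality to the $y$ term. Since $\int\|\hat Gf\|^2\le T$ and $|z|^2=1-m_y^2$, the sum is at most
\[
T\Big[\frac{1+c_1}{2}\int|z|^2+\int m_y^2\Big]\le\frac T2\Big[(1+c_1)T+\int m_y^2\Big].
\]
Each round trip maps $\sigma_y$ to $-\sigma_y$, so $m_y=0$ at all multiples of $T/2N$. Moreover $|\dot{\bm m}|=|u|\le u_0$. Hence $|m_y|$ is at most $u_0$ times the distance to the nearest such multiple, and $\int m_y^2\le c_2T$. \hfill$\square$

\medskip
For $\theta=\pi$ we have $c_1=0$, and the valley error is essentially bounded by $(\kappa T)^2/3$. The first three rows of Table~\ref{tab} use the following solutions of Eq.~\eqref{eq:design}:
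\begin{center}
\begin{tabular}{ccccc}
$N$ & $\alpha$ & $t_d$ (ns) & $\kappa T$ & $c_2$\\ \hline
10 & 0.09614 & 0.278 & 0.02709 & 0.0076\\
17 & 0.04857 & 0.582 & 0.04610 & 0.0019\\
3 & 0.2690 & 1.829 & 0.03961 & 0.059
\end{tabular}
\end{center}

Consider the first row with all terms of Eq.~\eqref{eq:master} included. By Eq.~\eqref{eq:total}, its infidelity is below $4.1\times10^{-4}$ for $T_{2,s}=80~\mu$s and below $8.6\times10^{-4}$ for $T_{2,s}=20~\mu$s. These two values span the dephasing range of Ref.~\cite{pazhedath}. The second row shows that the valley error stays below $10^{-3}$ even within the 10~nm amplitude used for their device sampling.

The third row has the same $\delta g/g$ as their pessimistic case, $\kappa=5$~neV at 20~mT. The coupling is proportional to $B_z$ \cite{david}, whereas the shortest gate time hardly depends on it. Lowering the field therefore restores the guarantee. The Larmor frequency in this row, 196~MHz, is still above that used in the experiment of Ref.~\cite{desmet}.

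\subsection{Limit of landscape-independent control}

One might hope to improve Eq.~\eqref{eq:R1} with a composite pulse. In the worst case this cannot succeed. Let $\Omega=2u_0/\pi$ and $\alpha=\arctan(u_0/\omega)$.

\medskip\noindent\textbf{Result 2.} \emph{Consider any trajectory with $|u|\le u_0$ that implements $R_y(\pi)$ at $\kappa=0$, and set $\gamma=\Gamma=0$. Then $T\ge(\pi/\Omega)[1-O(\alpha)]$, and in the general model}
\begin{equation}\label{eq:R2}
\sup_{\rm landscapes}\ \lim_{\kappa\to0}\frac{1-\bar F}{\kappa^2}\ge\frac{8T}{3\pi\Omega}\,[1-O(\alpha)] .
\end{equation}
\emph{The $O(\alpha)$ terms are uniform in the trajectory. The bound also holds in the aligned model if the trajectory is piecewise smooth and its velocity vanishes only at finitely many times.}

\medskip\noindent\emph{Proof.} Take the uniform landscape $H_v=\nu\tau_y/2$, $G=\tau_x$. Then $\frac12\{\hat G(t),\hat G(t')\}=\cos\nu(t-t')$. To first order in $\kappa$ we may set $f=\xi$ in step (ii) above. This gives $\eta^2=\kappa^2J(\nu)+O(\kappa^3)$ for any $\xi$, where
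\begin{equation}
J(\nu)=\int_0^T\!\!\int_0^T\cos\nu(t-t')\;\bm m(t)\cdot\bm m(t')\,dt\,dt'.
\end{equation}

The product $\bm m(t)\cdot\bm m(t')$ is the cosine of the angle by which the spin evolution between $t'$ and $t$ moves the $z$ axis. On an interval no longer than $\pi/\omega$, the Dyson series in the rotating frame gives a spin-flip amplitude of modulus $\frac12|\int ue^{i\omega t}dt|+O(\alpha^3)$. The integral is at most
\[
u_0\max_\chi\int_0^{\pi/\omega}|\cos(\omega t+\chi)|\,dt=2u_0/\omega .
\]
The angle is thus at most $2u_0/\omega+O(\alpha^3)$ per interval, and such angles are subadditive. For $|t-t'|\le\pi/\Omega$, the total is at most $\Omega|t-t'|+O(\alpha)$. This proves the speed limit, which is known \cite{boscain}. It also gives
\[
\bm m(t)\cdot\bm m(t')\ge\cos\Omega(t-t')-O(\alpha).
\]

The triangle function $h(w)=\max(0,1-\Omega|w|/\pi)$ is the average of $\cos\nu w$ over the Fej\'er probability density in $\nu$. The supremum of $J$ is at least its average, and $h\ge0$. Therefore
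\[
\sup_\nu J\ge2\int_0^{\pi/\Omega}(T-w)h(w)\cos\Omega w\,dw-O(\alpha T/\Omega).
\]
We have $\int_0^\pi(1-v/\pi)\cos v\,dv=2/\pi$ and $\int_0^\pi v(1-v/\pi)\cos v\,dv=0$. The first term therefore equals $4T/\pi\Omega$, which proves Eq.~\eqref{eq:R2}.

For the aligned model, take a spatially periodic landscape. Let $H_v=(\nu/2b)\tau_y$ on a fraction $b$ of each period and $H_v=b\nu\tau_x$ on the rest. As the period tends to zero, $H_v(x(t))$ and $G(x(t))$ converge weakly to their spatial averages, because the electron does not dwell. Then $W(t)$ converges uniformly, and so the integrals $\int m_a\hat G\,dt$ converge. Letting $b\to0$ reproduces the uniform landscape above. \hfill$\square$

\medskip
The bound grows with $T$, so lengthening the gate only raises it. Its smallest value corresponds to an infidelity of $\frac83(\kappa/\Omega)^2$.

For fast ramps, $k\to\infty$, Eq.~\eqref{eq:design} becomes $\alpha=\pi/4N$. The fixed gate then has $T=(\pi/\Omega)[1+O(\alpha)]$, and Eq.~\eqref{eq:R1} gives $\frac{\pi^2}{3}(\kappa/\Omega)^2$ at leading order. The two coefficients differ by the factor $\pi^2/8<1.24$.

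For $x_0=20$~nm, the leading-order limit is $1.2\times10^{-4}$ at $\kappa=1$~neV and $3.1\times10^{-3}$ at 5~neV. At this order, the pessimistic coupling at 20~mT therefore requires some information about the device.

\subsection{Valley echo with five calibrated times}

We now work in the aligned model. Choose a home position $x_-$ and a far position $x_+$. Denote their valley splittings by $E_\pm>0$, their tilts by $\alpha_\pm$ and their Larmor frequencies by $\omega_\pm$. We assume $\delta\equiv\pi\omega_-/E_-<\pi$, and we assume nothing about the landscape between the two points.

The gate starts and ends at home, with the valley initially in its ground state. The qubit basis is the spin eigenbasis in that state. Let $\ket g,\ket e$ be the valley eigenstates at home. For a propagator $M$, we call the norm of its $2\times2$ block $M_{eg}$ the \emph{leakage}.

Returning the valley to $\ket g$ at $\kappa=0$ is not enough. The valley phase depends on the spin, so each round trip leaves a leakage of order $\kappa$, and these can add coherently over the gate. We cancel them against each other.

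\emph{Block 0} is a round trip whose dwell makes the valley propagator diagonal at $\kappa=0$. Such a dwell exists in every interval of length $2\pi/E_+$, as the following argument shows.

Let $U$ be the valley propagator of the outward ramp. Since $\tau_zH_v\tau_z=-H_v$, that of the return ramp is $\tau_zU^\dagger\tau_z$. Choose phases such that $\ket{e(x)}=\tau_z\ket{g(x)}$, and write $U\ket g=a_g\ket{g(x_+)}+a_e\ket{e(x_+)}$. Then
\begin{equation}
\bra e\tau_zU^\dagger\tau_z\,e^{-iH_v(x_+)t_d}\,U\ket g=2\,\mathrm{Re}\big(a_ga_e^*\,e^{iE_+t_d/2}\big).
\end{equation}
This real sinusoid has zeros spaced by $2\pi/E_+$, or else vanishes identically.

\emph{Block $j+1$} consists of block $j$, a wait $w_j$ at home, and block $j$ again. Let $d_j$ be the duration of block $j$, and put $\ell_j=d_j+w_j$. At $\kappa=0$ and in the local frame, block $j$ acts on the spin as $\pm R_z(\lambda_j)R_x(\Theta_j)R_z(\lambda_j)$. From Eq.~\eqref{eq:S},
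\begin{equation}\label{eq:block0}
\sin\tfrac{\Theta_0}{2}=\sin\mu\sin\tfrac\psi2,\quad
\tan(\lambda_0-\zeta)=\cos\mu\tan\tfrac\psi2 .
\end{equation}
Let $\delta_j=2\lambda_j+\omega_-w_j$ modulo $2\pi$ be the mismatch from spin resonance. The identity $R_x(\Theta)\sigma_zR_x(\Theta)=\sigma_z$ gives
\begin{equation}\label{eq:rec}
\sin\tfrac{\Theta_{j+1}}{2}=\sin\Theta_j\cos\tfrac{\delta_j}{2},\quad
\tan(\lambda_{j+1}-\lambda_j)=\frac{\tan(\delta_j/2)}{\cos\Theta_j}.
\end{equation}

We choose $w_j$ so that, at $\kappa=0$, the two valley states acquire a relative phase $\pi$ during $\ell_j$. Such waits are spaced by $2\pi/E_-$. Taking the one nearest to a spin resonance ensures $|\delta_j|\le\delta$.

\medskip\noindent\textbf{Result 3.} \emph{Let $r_j=2[1-\cos^2(\Theta_j/2)\cos^2(\delta/2)]^{1/2}$ and}
\begin{equation}\label{eq:eps}
\varepsilon_p=\kappa d_0\prod_{j=0}^{p-1}\left(r_j+2\kappa\ell_j\right).
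\end{equation}
\emph{Suppose that $\varepsilon_p\le1/2$ and}
\begin{equation}\label{eq:cond}
\Theta_p\ge\frac\pi3+2\kappa d_p+2\arcsin\varepsilon_p+\frac{4\kappa|\tan\alpha_-|}{\omega}.
\end{equation}
\emph{Then there are two waits, each shorter than a Larmor period, such that three copies of block $p$ separated by these waits implement $R_y(\pi)$, up to a fixed $z$ rotation, with}
\begin{equation}\label{eq:R3}
\eta\le\sqrt{9\varepsilon_p^2+\tfrac43\gamma\kappa^2T^3}+2\gamma\kappa T^2 .
\end{equation}

\noindent\emph{Proof.} In steps (i)--(iii) we set $\gamma=0$.

(i) \emph{Block $j$ leaks at most $\varepsilon_j$.} The coupling changes a propagator of duration $t$ by at most $\kappa t$ in norm. Block 0 has no leakage at $\kappa=0$, which proves the case $j=0$.

Let $P$ be the propagator of block $j$ followed by $w_j$. Waiting at home is block diagonal. So $\|P_{eg}\|\le\varepsilon_j$, and block $j+1$ has the same leakage as $P^2$.

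At $\kappa=0$, $P$ equals $\mathrm{diag}(V,-V)$ up to a phase, where the spin rotation $V$ has $\frac12|\mathrm{tr}V|=\cos(\Theta_j/2)\cos(\delta_j/2)$. Hence $\|[V,C]\|\le r_j\|C\|$ for every matrix $C$. At finite $\kappa$, the blocks $P_{gg}$ and $P_{ee}$ are within $\kappa\ell_j$ of $V$ and $-V$. Therefore
\[
\|(P^2)_{eg}\|=\|P_{eg}P_{gg}+P_{ee}P_{eg}\|\le(r_j+2\kappa\ell_j)\,\varepsilon_j .
\]

(ii) \emph{The spin rotation of block $p$ is large enough.} By the cosine-sine decomposition \cite{paige}, the propagator of block $p$ is $M=\mathrm{diag}(A,D)\,e^{-iK}$. Here $A$ and $D$ are unitary, and $K$ is Hermitian with $\|K\|\le\arcsin\varepsilon_p$.

For any input state, the output of $M$ is within a Fubini-Study angle $\arcsin\varepsilon_p$ of the output of $\mathrm{diag}(A,D)$. It is also within $\kappa d_p$ of the output at $\kappa=0$. Bloch-sphere angles are twice as large. In addition, the qubit axis differs from the local field axis by at most $2\kappa|\tan\alpha_-|/\omega$, which changes a polar angle by at most twice that amount. Equation~\eqref{eq:cond} thus implies that, in the qubit basis, $A$ equals $R_y(\Theta)$ up to $z$ rotations on both sides, with $\pi/3\le\Theta\le\pi$.

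(iii) \emph{Completing the gate.} A wait shorter than a Larmor period supplies any $z$ rotation. We can therefore compose three copies of $A$ into
\[
R_y(\Theta)R_z(-\phi)R_y(\Theta)R_z(\phi)R_y(\Theta).
\]
The upper diagonal element of this product is
\[
\cos\tfrac\Theta2\left[\cos^2\tfrac\Theta2-(1+2\cos\phi)\sin^2\tfrac\Theta2\right].
\]
It vanishes for $\cos\phi=\cos\Theta/(1-\cos\Theta)$, which is solvable because $\Theta\ge\pi/3$. The product is then $R_y(\pi)$ up to a $z$ rotation. Restoring the three factors $e^{-iK}$ moves the final state by an angle of at most $3\arcsin\varepsilon_p$. So $\eta\le\sin(3\arcsin\varepsilon_p)\le3\varepsilon_p$.

(iv) \emph{Relaxation.} Let $U(T,t)$ be the closed-system propagator and $W(T,t)$ that of $H_v$ alone. Define
\[
Y(t)=Q\,U_*^\dagger\,W(T,t)^\dagger U(T,t),\quad y(t)^2=\mathrm{tr}[\rho(t)Y^\dagger Y].
\]
Then $y(0)\le3\varepsilon_p$ by (iii), and $y(T)=\eta$. The Hamiltonian terms cancel in the derivative, leaving $\partial_ty^2=\gamma\,\mathrm{tr}[\rho\,\mathcal D^*(Y^\dagger Y)]$, where $\mathcal D^*$ is the adjoint of $\mathcal D[L]$. Direct expansion gives Lindblad's identity \cite{lindblad}
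\[
\mathcal D^*(Y^\dagger Y)=[Y,L]^\dagger[Y,L]+Y^\dagger\mathcal D^*(Y)+\mathcal D^*(Y)^\dagger Y,
\]
with $\mathcal D^*(Y)=\frac12\big(L^\dagger[Y,L]+[L^\dagger,Y]L\big)$.

The operator $Y$ is within $\kappa(T-t)$ of one that acts trivially on the valley. Both commutators are thus bounded by $\beta=2\kappa(T-t)$, and $\partial_ty^2\le\gamma(\beta^2+2\beta y)$. The maximum $y_m$ of $y$ therefore satisfies
\[
y_m^2\le9\varepsilon_p^2+\tfrac43\gamma\kappa^2T^3+2\gamma\kappa T^2y_m,
\]
which implies Eq.~\eqref{eq:R3}. \hfill$\square$

\medskip
We evaluate the result for $x_\pm=\pm20$~nm, $E_\pm\ge20~\mu$eV, $k=0.14$ and $p=2$. The five calibrated times are $t_d$, $w_0$, $w_1$ and the two final waits. Here $\omega_\pm=3.535$~ns$^{-1}$, $\delta\le0.3656$, $\mu=0.1829$ and $\zeta=0.7141$, and a ramp lasts 0.4041~ns.

\emph{Angles.} An echo dwell exists in $[0.15,0.357]$~ns. Hence $d_0\le1.166$~ns and $1.958\le\psi\le2.691$. Equations~\eqref{eq:block0} and \eqref{eq:rec} give
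\begin{gather*}
0.3029\le\Theta_0\le0.3564,\qquad 0.595\le\Theta_1\le0.713,\\
\Theta_2\ge1.167,\qquad r_0\le0.504,\qquad r_1\le0.777 .
\end{gather*}

\emph{Durations.} The resonant waits are $\bar w_j=(2\pi-2\lambda_j)/\omega_-$, and $w_j=\bar w_j+\delta_j/\omega_-$. Equation~\eqref{eq:block0} gives $1.777~\text{ns}\le d_0+\bar w_0\le1.783$~ns. By Eq.~\eqref{eq:rec}, $2(\lambda_1-\lambda_0)$ lies between $\delta_0$ and $\delta_0/\cos\Theta_0$. It follows that $w_0$ and $w_1$ are positive, that $\ell_0\le1.89$~ns, and that
\[
\ell_1=2(d_0+\bar w_0)+\frac{\delta_0-2(\lambda_1-\lambda_0)+\delta_1}{\omega_-}\le3.68~\text{ns}.
\]
Thus $d_2=\ell_1+\ell_0+d_0\le6.74$~ns, and $T\le3d_2+4\pi/\omega_-<24$~ns.

\emph{Errors.} Equation~\eqref{eq:eps} gives $\varepsilon_2\le7.2\times10^{-4}$ at 1~neV and $\varepsilon_2\le3.95\times10^{-3}$ at 5~neV. The right side of Eq.~\eqref{eq:cond} is at most 1.159, so the condition holds. Equation~\eqref{eq:R3} then yields the last three rows of Table~\ref{tab}. At 5~neV, with $T_{1,v}=1$~ms and $T_{2,s}=80~\mu$s, the total infidelity is below $3\times10^{-4}$.

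\section{Discussion}\label{sec:discussion}

The main gain over Ref.~\cite{pazhedath} is that a statement about sampled devices, each with its own optimized pulse, becomes a statement about all devices with one pulse. The fixed gate needs only the valley-averaged Larmor frequency and the field gradient. Its proof also allows $G$ and $H_v$ to depend on time. The bound therefore covers noise in the valley splitting, and a detuning error $\Delta\omega(t)$ merely replaces $\kappa$ by $\kappa+\max|\Delta\omega|/2$. Imperfect valley initialization, which has been observed \cite{park}, does not affect the bound.

Our numbers are worst-case values. On a particular known landscape, numerical optimization can reach a smaller valley error than the fixed gate guarantees. The benefit is limited by spin dephasing, since $\frac23\Gamma T$ is already $1.2$--$4.7\times10^{-4}$ at the speed limit of 14~ns for $T_{2,s}=80$--$20~\mu$s.

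One regime of Ref.~\cite{pazhedath} is not covered. For $\kappa=5$~neV at 20~mT together with their $T_{1,v}=100$~ns, neither of our bounds reaches $10^{-3}$, although their numerical optimization does. Our guarantees at this $\delta g/g$ need either the lower field or $T_{1,v}\gtrsim2~\mu$s. The second requirement is mild: a valley lifetime of 12~ms has been measured \cite{penthorn}, and Ref.~\cite{david} argues for lifetimes of about 1~ms or more.

The echo gate also needs a sufficient splitting at its two turning points. For a Rayleigh distribution with the 88~$\mu$eV mean of Ref.~\cite{pazhedath}, each point falls below 20~$\mu$eV with probability 4\%. Result~3 then applies to any other pair of points, but its numbers must be recomputed. Like other interference methods, this gate needs valley phases that are stable from shot to shot, and hence timing on the scale of a picosecond or below. The fixed gate does not rely on valley phases.

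Finally, we have kept the model and cost function of Ref.~\cite{pazhedath}. They omit orbital excitations, spin-valley relaxation hot spots, and any valley dependence of the transverse coupling. The last of these grows in relative importance at low field. The cost function also ignores the final valley state. The fixed gate may leave the valley excited, which matters for later idling and exchange gates. Without dissipation, the echo gate returns it to the ground state with probability at least $1-9\varepsilon_p^2$.

\section{Conclusion}\label{sec:conclusion}

At the expected spin-valley coupling, shuttling-based EDSR needs no knowledge of the valley landscape to exceed 99.9\% fidelity. One closed-form trajectory achieves this on every landscape, and its fast-ramp limit is optimal within a factor $\pi^2/8$ at leading order. With five calibrated times and a long valley lifetime, the guaranteed valley error drops by almost two further orders of magnitude, and spin dephasing becomes the largest term in the error bound.

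\end{document}
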